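# Uniqueness of limit models without amalgamation, GCH or diamonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Villaveces claimed that, under GCH and diamonds, limit models are unique below the categoricity cardinal of an abstract elementary class with no maximal models. Their proof has gaps, and the claim has remained open. We prove it in ZFC, at every cardinal from LS(K) up to the categoricity cardinal, for all *essentially finitary* classes. These include the classes axiomatized in $L_{\kappa,\omega}$ or $L_{\kappa,\omega}(Q)$, the classes of finite character, and the classes admitting intersections.

## 1. Introduction

Throughout, we assume:

> **(H)** $K$ is an abstract elementary class (AEC) with arbitrarily large models. It is categorical in $\lambda$ and has no maximal model of size less than $\lambda$. Also $\mathrm{LS}(K)\le\mu<\lambda$.

*Embedding* means $K$-embedding, and *small* means of cardinality $\mu$. For small $M\le N$, write $M<_uN$ if every small extension of $M$ embeds into $N$ over $M$. Call $M$ a *base* if such an $N$ exists. Every base is an amalgamation base in $K_\mu$.

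A *universal chain* is a continuous increasing chain $(M_i)_{i<\theta}$ with $M_i<_uM_{i+1}$, where $\theta<\mu^+$ is a limit ordinal. Its union is a *$(\mu,\theta)$-limit over $M_0$*, or briefly a *$\theta$-limit*.

### Previous results

The main theorem of Shelah and Villaveces [SV] asserts that any two limit models over $M$ are isomorphic over $M$. It assumes GCH and instances of $\diamondsuit(S^{\mu^+}_{\mathrm{cf}\,\mu})$.

- VanDieren [V1] found gaps in the proof. She recovered the result for $\lambda=\mu^+$ under the extra hypothesis that amalgamation bases are closed under unions of chains.
- In [V2] she treated $\lambda=\mu^{+n}$, for $\mu>\mathrm{LS}(K)$ a successor. Under GCH and weak diamonds, uniqueness is then equivalent to unions of continuous chains of limit models being amalgamation bases.
- Vasey [Va1] proved uniqueness in ZFC for classes with amalgamation, and extended VanDieren's conditional result. Kolman and Shelah [KS] had earlier treated $L_{\kappa,\omega}$ with $\kappa$ measurable.
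- The preprint [R] uses diamonds to study cardinals finitely many steps below $\lambda$. It leaves open the smaller cardinals and the case of limit $\lambda$. Vasey [Va2, §10] records the general problem as open.

The recent eventual categoricity theorem [O] concerns cardinals above a non-explicit threshold. Its statement does not address smaller cardinals or isomorphisms over a base.

### New results

**Definition.** $K$ is *essentially finitary* if there is a functor $F$ from $K$, with its embeddings, to sets such that:

- **(F1)** $F$ is faithful, preserves directed colimits, and sends embeddings to injections.
- **(F2)** If a function $\varphi:F(M)\to F(N)$ agrees on each finite set with some $F(f)$, where $f:M\to N$ is an embedding, then $\varphi=F(f)$ for some embedding $f$.

There is no bound on the size of $F(M)$. The main examples are as follows.

1. *Finite character* [HK, Ku]. Let $F(M)$ be the universe of $M$. This covers every $L_{\kappa,\omega}$-theory ordered by elementarity for a fragment, and every universal class.
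2. *Classes admitting intersections.* Let $F(M)$ consist of the embeddings $A\to M$, where $A$ ranges over representatives of the closures of finite tuples (compare [BV]). An embedding of such an $A$ into a directed union lands in one term, and $M$ is the directed union of its closures of finite tuples. This gives (F1). A function as in (F2) yields compatible embeddings of these closures, and their union is the required $f$.
3. *$L_{\kappa,\omega}(Q)$-classes*, with the usual requirement that countable definable sets do not grow. Add to the universe of $M$ all triples $(\psi,\bar a,s)$, where $\psi$ is in the fragment and $s$ maps $\omega$ onto $\psi(M,\bar a)$.

**Theorem A (ZFC).** *Assume (H), and that $K$ is essentially finitary or $\lambda=\mu^+$. Then any two limit models of size $\mu$ over $M$ are isomorphic over $M$. Moreover, any two limit models of size $\mu$ are isomorphic.*

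Existence reduces to a single statement:

> **(U)** Some $\omega$-limit is a base.

**Theorem B.** *Assume the hypotheses of Theorem A. If (U) holds, then:*

- *every small model extends to a limit model;*
- *every limit model is a base;*
- *every $\omega$-limit over $M$ is a $\theta$-limit over $M$, for all limit $\theta<\mu^+$.*

*Statement (U) follows from $\diamondsuit(S^{\mu^+}_\omega)$. In particular, it follows from $2^\mu=\mu^+$ alone when $\mathrm{cf}\,\mu>\omega$.*

For essentially finitary classes, Theorem A thus needs no set-theoretic assumption, no hypothesis on unions of chains, and no restriction on $\lambda$. To my knowledge it is new even for $L_{\omega_1,\omega}$, and even assuming $V=L$. The case $\lambda=\mu^+$ is much easier and is included because the same proof covers it. **I do not settle the problem for arbitrary AECs when $\lambda>\mu^+$.** Condition (F2) is used once, at the limit step of Proposition 5.1.

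As in [SV], we build a rectangular array of models. The new ingredient is the method of extending a row. We move a fixed base through a transfinite sequence of embeddings in which each element changes position only finitely often. At every stage we amalgamate over that fixed base, so we never need to know that an arbitrary union of limit models is a base.

## 2. Preliminaries

We use Shelah's Ehrenfeucht–Mostowski theorem for AECs [B, Chapter 8]. An AEC with arbitrarily large models admits a functor $\mathrm{EM}$ from linear orders and order embeddings to $K$ which preserves directed unions and satisfies $|I|\le\|\mathrm{EM}(I)\|\le |I|+\mathrm{LS}(K)$.

Following [KS, SV], put $E(I)=\mathrm{EM}(I^{<\omega})$, with $I^{<\omega}$ ordered lexicographically. For $J\subseteq I$ we regard $E(J)$ as a strong submodel of $E(I)$.

Every element of $E(I)$ has the form $t(u)$. Here $u\subseteq I$ is finite, $t\in E(|u|)$, and $t(u)$ is the image of $t$ under the map induced by the increasing enumeration of $u$. An order embedding $\pi$ sends $t(u)$ to $t(\pi[u])$.

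**Lemma 2.1.**

(a) *Every model of size at most $\mu^+$ embeds into $E(\mu^+)$.*

(b) *Let $v\subseteq\alpha<\mu^+$ be finite, and let $w,w'\subseteq\mu^+\setminus\alpha$ be finite of equal size. There are embeddings $f,f'$ of $E(\mu^+)$ into a common model which agree on $E(\alpha)$ and satisfy $f(t(v\cup w))=f'(t(v\cup w'))$.*

*Proof.* (a) For infinite $\kappa$, every ordinal below $\kappa^+$ embeds into $\kappa^{<\omega}$. To see this by induction, write the ordinal as a sum of at most $\kappa$ smaller ordinals, and prefix each summand's sequences by its index.

By (H), the given model extends to one of size $\lambda$, so it embeds into $\mathrm{EM}(\lambda)$. Its image lies in $\mathrm{EM}(J)$ for some $J\subseteq\lambda$ of size at most $\mu^+$, and $J$ embeds into $(\mu^+)^{<\omega}$.

(b) Amalgamate two copies of the order $\mu^+$ along the isomorphism $\alpha\cup w\cong\alpha\cup w'$, and apply $E$. ∎

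**Lemma 2.2.**

(a) *Let $A$ be a base and $M<_uN$. Given embeddings $f:A\to M$ and $h:A\to Q$ with $Q$ small, there is an embedding $r:Q\to N$ with $rh=f$. In particular, $A\le M$ implies $A<_uN$.*

(b) *If $(P_i)_{i<\theta}$ and $(A_i)_{i<\theta}$ are universal chains, every embedding $P_0\to A_0$ extends to an isomorphism of their unions which maps each $P_i$ into $A_i$.*

(c) *If $M<_uN$, every small model embeds into $N$. Any two $\omega$-limits are isomorphic.*

*Proof.* (a) Assume $f$ is an inclusion, and let $A<_uU$. Since $M$ embeds into $U$ over $A$, it has an extension $U'$ isomorphic to $U$ over $A$. Embed $Q$ into $U'$ by a map extending $h^{-1}$, and then embed $U'$ into $N$ over $M$.

(b) Given $f_i:P_i\to A_i$, choose $h_i:A_i\to P_{i+1}$ with $h_if_i=\mathrm{id}$. Then choose $f_{i+1}:P_{i+1}\to A_{i+1}$ with $f_{i+1}h_i=\mathrm{id}$. Take unions at limits.

(c) Lemma 2.1(a) gives joint embedding, hence the first assertion. The second follows from (b), after dropping the first term of one chain. ∎

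**From here until the end of Section 6 we assume (U) and the hypotheses of Theorem A.** By Lemma 2.2(c), every $\omega$-limit is a base and every small model extends to one.

Build a continuous chain $(C_\alpha)_{\alpha<\mu^+}$ of small models, together with bases $C'_\alpha$, such that
$$C_\alpha\le C'_\alpha<_uC_{\alpha+1}.$$
If $\mathrm{cf}\,\alpha=\omega$, then $C_\alpha$ is an $\omega$-limit and hence a base. Let $C=\bigcup_\alpha C_\alpha$. By Lemma 2.1(a) we may assume $C\le E(\mu^+)$.

When $\lambda=\mu^+$, categoricity lets us take $C=E(\mu^+)$, and we let $F(M)$ be the universe of $M$. Otherwise, fix $F$ satisfying (F1) and (F2). In both cases we regard $F(M)$ as a subset of $F(N)$ when $M\le N$.

Lemma 2.2(a) gives:

> **(∗)** If $A$ is a base, $Q$ is small, and $f:A\to C$ and $h:A\to Q$ are embeddings, then some embedding $r:Q\to C$ satisfies $rh=f$.

## 3. Invariant types

A *type* over a base $M$ is an equivalence class of pairs $(f,a)$, where $f$ embeds $M$ into a base $N$ and $a\in N$. Two pairs $(f,a)$ and $(f',a')$ are equivalent if there are embeddings $r,r'$ of their targets into a common model with $rf=r'f'$ and $r(a)=r'(a')$. This relation is transitive because the targets are bases.

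Write $S(M)$ for the set of types, and $\mathrm{tp}(a/M)$ when $f$ is an inclusion. Enlarging $N$ to another base does not change the type. A base universal over $M$ realizes all of $S(M)$, so $|S(M)|\le\mu$. An embedding $h:M\to M'$ of bases induces $h^*:S(M')\to S(M)$ by precomposition. This map is onto by Lemma 2.2(a).

An *invariant type* $q$ over a base $A$ assigns to each embedding $f$ of $A$ into a base $N$ a type $q_f\in S(N)$, subject to
$$h^*q_{hf}=q_f$$
for every embedding $h:N\to N'$ of bases. We write $q|N$ when $f$ is an inclusion.

If $A<_uU$ and $U$ is a base, then $q|U$ determines $q$. Hence there are at most $\mu$ invariant types over $A$. An invariant type over $A$ induces one over each larger base.

A *global type* is a family $p=(p_M)$ with $p_M\in S(M)$, indexed by the bases $M\le C$ and coherent under restriction. For an embedding $f$ of a base into $C$, the type $f^*p$ has the evident meaning. We call $p$ *invariant over* a base $A\le C$ if some invariant type $q$ over $A$ satisfies $q|N=p_N$ for all bases $A\le N\le C$.

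Call a pair $(t,v)$ *unbounded* if for every $\alpha<\mu^+$ with $v\subseteq\alpha$ there is $w\subseteq\mu^+\setminus\alpha$ with $t(v\cup w)\in C$. The set $w$ may be empty. By Lemma 2.1(b), such a pair defines a global type $p^{t,v}$ by
$$p^{t,v}_M=\mathrm{tp}(t(v\cup w)/M),$$
where $v\subseteq\alpha$, $M\subseteq E(\alpha)$, $w\cap\alpha=\emptyset$ and $t(v\cup w)\in C$. Let $\Gamma_\alpha$ be the set of these global types with $v\subseteq\alpha$. Then $|\Gamma_\alpha|\le\mu$.

There is a club $D_0\subseteq\mu^+$ of limit ordinals $\alpha$ such that:

- $C_\alpha\subseteq E(\alpha)$;
- if $t(v\cup w)\in C$, $v\subseteq\alpha$ and $w\cap\alpha=\emptyset$, then $(t,v)$ is unbounded.

For the second condition, choose a bound for each pair that is not unbounded, and close under these bounds.

Let $S=\{\alpha\in D_0:\mathrm{cf}\,\alpha=\omega\}$. For $\alpha\in S$, every type over $C_\alpha$ is realized in $C$. It is therefore a restriction of a member of $\Gamma_\alpha=\bigcup_{\beta<\alpha}\Gamma_\beta$.

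The next two results are a form of the local character theorem of [SV]. We prove them from (U), without cardinal arithmetic.

**Lemma 3.1.** *Every global type $p$ is invariant over some base.*

*Proof.* We first find $\beta\in S$ and an embedding $f:C_\beta\to C$ with the following property: for every $\gamma\in S$ above $\beta$ and every embedding $f':C_\gamma\to C$ extending $f$, the type $f'^*p$ is a restriction of a member of $\Gamma_\beta$.

If there were no such pair, we could build increasing sequences $\beta_n\in S$ and $f_n:C_{\beta_n}\to C$ such that $f_{n+1}^*p$ is not a restriction of any member of $\Gamma_{\beta_n}$. But $\sup_n\beta_n\in S$, so $(\bigcup_nf_n)^*p$ is a restriction of a member of some $\Gamma_{\beta_n}$. This is a contradiction.

Choose $\beta'\in S$ above $\beta$ so that distinct members of $\Gamma_\beta$ differ on $C_{\beta'}$. By (∗), extend $f$ to $f':C_{\beta'}\to C$. There is then a single $p'\in\Gamma_\beta$ such that $f''^*p=p'_{C_\gamma}$ for every extension $f'':C_\gamma\to C$ of $f'$ with $\gamma\in S$.

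Put $A=f'[C_{\beta'}]$, and let $e$ embed $A$ into a base $N$. By (∗), choose $\gamma\in S$ and $s:N\to C_\gamma$ with $sef'=\mathrm{id}$. Consider any $h:N\to C$ with $he=\mathrm{id}_A$; at least one exists. By (∗) there is $f'':C_\gamma\to C$ with $f''s=h$. This map extends $f'$, so $h^*p=s^*p'$.

Thus $h^*p$ does not depend on $h$. Setting $q_e=h^*p$ defines the required invariant type. ∎

Fix a club $D\subseteq D_0$ such that, for $\alpha\in D$, every member of $\Gamma_\alpha$ is invariant over $C_\beta$ for some $\beta\in S\cap\alpha$. If $\lambda=\mu^+$, require also that $C_\alpha=E(\alpha)$ for $\alpha\in D$.

**Corollary 3.2.** *Let $(M_n)_{n<\omega}$ be a universal chain with union $M$. Every type over $M$ is $q|M$ for an invariant type $q$ over some $M_n$. Two types over $M$ that agree on every $M_n$ are equal.*

*Proof.* Take increasing $\alpha_n\in D\cap S$ with supremum $\alpha$. By Lemma 2.2, there is an isomorphism $C_\alpha\cong M$ mapping $C_{\alpha_n}$ into $M_{n+1}$. The first assertion follows because $\alpha\in D\cap S$.

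For the second, both types come from invariant types over a common $M_n$. These are determined by their values on $M_{n+1}$. ∎

## 4. The moving lemma

The next lemma moves one element arbitrarily far up, while fixing everything whose support avoids a given interval. The proof adapts Shelah's argument that the order property contradicts stability, which is also used in [Va1].

**Lemma 4.1.** *Let $\beta<\beta'\le\gamma$ belong to $D$. Suppose that*
$$a=t(v\cup w)\in C_\gamma,\qquad a'=t(v\cup w')\in C,$$
*where $v\subseteq\beta$, $w\subseteq[\beta,\beta')$ and $w'\cap\gamma=\emptyset$. Put $J=\gamma\setminus[\beta,\beta')$. There is an embedding $j:C_\gamma\to C$ such that:*

- *$j(a)=a'$;*
- *$j$ fixes $C_\gamma\cap E(J)$ pointwise;*
- *$F(j)$ fixes $F(C_\gamma)\cap F(E(J))$ pointwise.*

*Proof.* Let $\chi$ be least with $2^\chi>\mu$. In the lexicographic order on ${}^\chi2$, let $Y$ be the set of eventually zero sequences, and let $X$ be a set of $\mu^+$ other sequences. Then $|Y|\le\mu$, and between any two members of $X$ lies a member of $Y$.

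Let $I_0=\beta+\big((X\cup Y)\times[\beta,\gamma)\big)$, with the product ordered lexicographically. For $x\in X\cup Y$, let $\pi_x:\gamma\to I_0$ be the identity on $\beta$ and send $\xi\ge\beta$ to $(x,\xi)$. Put $a_x=t(\pi_x[v\cup w])$.

For $y\in Y$ and $x\in X$ with $y<x$, extend $\pi_y$ by sending $w'$ increasingly onto $\pi_x[w]$. The resulting map is order preserving. By $\mu^+$ successive amalgamations of linear orders, there is $I\supseteq I_0$ of size $\mu^+$ in which each such map extends to an order embedding $\psi_{y,x}:\mu^+\to I$. Thus $E(\psi_{y,x})$ extends $E(\pi_y)$ and sends $a'$ to $a_x$.

By Lemma 2.1(a), take an embedding $e:E(I)\to E(\mu^+)$. Choose $\alpha<\mu^+$ with $e[E(\pi_y[\gamma])]\subseteq E(\alpha)$ for all $y\in Y$. For $x\in X$, write $e(a_x)=t_x(v_x\cup w_x)$, with $v_x\subseteq\alpha$ and $w_x\cap\alpha=\emptyset$.

There are at most $\mu$ possible pairs $(t_x,v_x)$, so some $x<x'$ in $X$ have the same pair. Composing $e$ with the maps of Lemma 2.1(b), we obtain embeddings $f,f':E(I)\to W$ such that
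$$f(a_x)=f'(a_{x'}),$$
and $f,f'$ agree on $E(\pi_y[\gamma])$ for every $y\in Y$.

Choose $y\in Y$ with $x<y<x'$. Let $\pi:\gamma\to I$ agree with $\pi_x$ below $\beta'$ and with $\pi_y$ on $[\beta',\gamma)$. This is an order embedding, and it agrees with $\pi_y$ on $J$.

Take a base $Q\le C$ containing $C_\gamma$ and $a'$. Define
$$h=f'\circ E(\psi_{y,x'})\restriction Q,\qquad j_0=f\circ E(\pi)\restriction C_\gamma.$$
Then $j_0(a)=f(a_x)=f'(a_{x'})=h(a')$. Also $h\restriction C_\gamma=f\circ E(\pi_y)\restriction C_\gamma$. Hence $h$ and $j_0$ agree on $C_\gamma\cap E(J)$, and $F(h)$ and $F(j_0)$ agree on $F(C_\gamma)\cap F(E(J))$.

Choose a small $W_0\le W$ containing both images. By (∗) there is $r:W_0\to C$ with $rh=\mathrm{id}_Q$. Then $j=rj_0$ is as required. ∎

## 5. Extending towers continuously

Fix a limit ordinal $\theta<\mu^+$, and let $\delta$ be the ordinal product $\mu\cdot\mu\cdot\theta$. Choose a strictly increasing continuous sequence $(\beta_k)_{k\le\delta}$ in $D$ with $\mathrm{cf}\,\beta_k=\omega$ whenever $k$ is zero or a successor.

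A *tower* is a chain $(N_k)_{k\le\delta}$ isomorphic to $(C_{\beta_k})_{k\le\delta}$. Towers are continuous. If $k$ is zero or a successor, then $N_k$ is an $\omega$-limit and $N_k<_uN_{k+1}$.

**Proposition 5.1.** *Let $(N_k)$ be a tower and $\Lambda\subseteq\delta$ a set of successor ordinals. For each $l\in\Lambda$, let $q^l$ be an invariant type over a base $A_l\le N_{l-1}$, and let $a_l\in N_{l+1}$ realize $q^l|N_l$. There is a tower $(N'_k)$ such that:*

(i) *for every $k\le\delta$, there is a base $R$ with $N_k\le R<_uN'_k$;*

(ii) *$a_l$ realizes $q^l|N'_l$ for every $l\in\Lambda$.*

*Proof.* We may assume $N_k=C_{\beta_k}$. Choose $\gamma_0<\gamma$ in $D\cap S$ above $\beta_\delta$, and put $B_0=C_{\gamma_0}$ and $B=C_\gamma$. Both are bases, and $N_\delta\le B_0<_uB$.

For $k\le l\le\delta$, put
$$Z_{k,l}=F(B)\cap F\big(E(\gamma\setminus[\beta_k,\beta_l))\big).$$
These sets increase with $k$ and decrease with $l$. Since $F\circ E$ preserves directed unions, each element of $F(B)$ lies in $F(E(u))$ for some finite $u\subseteq\gamma$. Consequently
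$$F(B)=\bigcup_{k<i}Z_{k,i}\quad\text{for every limit } i\le\delta.\tag{†}$$

We construct embeddings $g_k:B\to N_k$, for $k\le\delta$, such that:

1. $g_l$ and $g_k$ agree on $N_k$ whenever $k\le l$.
2. $F(g_l)$ and $F(g_k)$ agree on $Z_{k,l}$ whenever $k\le l$.
3. $\mathrm{tp}(g_{l+1}(a_l)/N_l)=q^l_{g_l\restriction A_l}$ whenever $l\in\Lambda$.

Lemma 2.2(c) supplies $g_0$. If $l\notin\Lambda$, put $g_{l+1}=g_l$.

*The step from $l\in\Lambda$ to $l+1$.* Since $B$ is a base, (∗) gives $h:N_l\to C$ with $hg_l=\mathrm{id}_B$. Choose $\gamma'\ge\gamma$ in $D\cap S$ with $h[N_l]\le C_{\gamma'}$.

Write $a_l=t(v\cup w)$, with $v\subseteq\beta_l$ and $w\subseteq[\beta_l,\beta_{l+1})$. As $\beta_l\in D$, the pair $(t,v)$ is unbounded, and
$$p^{t,v}_{N_l}=\mathrm{tp}(a_l/N_l)=q^l|N_l.$$
For sufficiently large $\beta<\beta_l$, both $p^{t,v}$ and $q^l$ give invariant types over $C'_\beta$. Since $C'_\beta<_uN_l$, these invariant types coincide. We may therefore choose $a'=t(v\cup w')\in C$ with $w'\cap\gamma'=\emptyset$, and this $a'$ realizes $q^l|C_{\gamma'}$.

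Apply Lemma 4.1 to $\beta_l<\beta_{l+1}\le\gamma'$. It gives $j:C_{\gamma'}\to C$ such that $j(a_l)=a'$, $j$ fixes $N_l$, and $F(j)$ fixes $Z_{l,l+1}$.

Take a base $Q\le C$ containing $C_{\gamma'}$ and $j[B]$. Since $N_l<_uN_{l+1}$, there is $r:Q\to N_{l+1}$ with $rh=\mathrm{id}_{N_l}$. Note that $r\restriction B=rhg_l=g_l$. Define
$$g_{l+1}=rj\restriction B.$$
Conditions 1 and 2 follow from the fixing properties of $j$ and the induction hypothesis. For condition 3, use $hg_l=\mathrm{id}_B$ to compute
$$\mathrm{tp}(r(a')/N_l)=h^*\mathrm{tp}(a'/C_{\gamma'})=h^*(q^l|C_{\gamma'})=q^l_{g_l\restriction A_l}.$$

*The step at a limit $i$.* By condition 2 and (†),
$$\varphi=\bigcup_{k<i}F(g_k)\restriction Z_{k,i}$$
is a function from $F(B)$ to $F(N_i)$. On each finite set it agrees with some $F(g_k)$.

If (F2) holds, it gives an embedding $g_i:B\to N_i$ with $F(g_i)=\varphi$. If instead $\lambda=\mu^+$, then $B=E(\gamma)$ and each $Z_{k,i}$ is a strong submodel of $B$. So $g_i=\varphi$ is an embedding by the chain axioms.

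Condition 2 holds by construction. For $k<i$, the maps $g_l$ with $k\le l<i$ all agree on $N_k$, so $F(g_i)$ and $F(g_k)$ agree on $F(N_k)$. Faithfulness gives condition 1.

*Conclusion.* Let $g=g_\delta\restriction N_\delta$. For every $k\le\delta$, condition 1 gives
$$g[N_k]=g_k[N_k]\le g_k[B_0]<_ug_k[B]\le N_k.$$
For $l\in\Lambda$, conditions 1 and 3 give $\mathrm{tp}(g(a_l)/N_l)=q^l_{g\restriction A_l}$. Rename the target tower so that $g$ becomes an inclusion. The renamed tower satisfies (i) and (ii). ∎

## 6. A model that is a limit of two lengths

The next lemma is Shelah's standard construction of universal extensions. We include the proof to show that it amalgamates only over bases.

**Lemma 6.1.** *Let $(P_\xi)_{\xi\le\mu}$ be a continuous chain of bases in which $P_{\xi+1}$ realizes every type over $P_\xi$. Then $P_0<_uP_\mu$.*

*Proof.* Let $Q\ge P_0$ be small. We build increasing bases $Q_\xi\ge Q$ and increasing embeddings $f_\xi:P_\xi\to Q_\xi$, for $\xi<\mu$, with $f_0$ the inclusion.

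At stage $\xi$ we treat one element $b\in Q_\xi$. The type of $(f_\xi,b)$ is realized by some $a\in P_{\xi+1}$. By the definition of types, we can choose $Q_{\xi+1}$ and $f_{\xi+1}\supseteq f_\xi$ with $f_{\xi+1}(a)=b$. At limits, take the union of the maps and any base extending the union of the earlier $Q_\xi$.

Partition $\mu$ into sets $T_\xi\subseteq[\xi,\mu)$ of size $\mu$, and treat all elements of $Q_\xi$ at the stages in $T_\xi$. Then $\bigcup_\xi f_\xi$ is an isomorphism from $P_\mu$ onto $\bigcup_\xi Q_\xi$. Its inverse embeds $Q$ into $P_\mu$ over $P_0$. ∎

**Proposition 6.2.** *Every $\omega$-limit over $M$ is a $\theta$-limit over $M$.*

*Proof.* For $\xi<\mu\cdot\theta$, put $k_\xi=\mu\cdot\xi+1$. Partition the successor ordinals strictly between $k_\xi$ and $\mu\cdot(\xi+1)$ into sets $\Lambda_{\xi,n}$, for $n<\omega$, each of size $\mu$.

Starting from any tower, we build towers $(N^n_k)_{k\le\delta}$ for $n<\omega$. At stage $n$, for each $\xi$, assign distinct indices in $\Lambda_{\xi,n}$ to the invariant types over the base $N^n_{k_\xi}$. If $q$ receives the index $l$, put $q^l=q$ and choose $a_l\in N^n_{l+1}$ realizing $q|N^n_l$.

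Obtain the next tower by applying Proposition 5.1 to all indices assigned so far. Clause (ii) ensures that these indices still satisfy the hypotheses at the next stage.

Put $M_k=\bigcup_nN^n_k$. The chain $(M_k)_{k\le\delta}$ is continuous. By (i), there are bases $R^n_k$ with
$$N^n_k\le R^n_k<_uN^{n+1}_k\le R^{n+1}_k.$$
So every $M_k$, including those at limit indices, is an $\omega$-limit over $R^0_k$ and hence a base. For successor $k$, the chain $(N^n_k)_{n<\omega}$ is itself universal by Lemma 2.2(a).

We claim that $M_{\mu\cdot(\xi+1)}$ realizes every type over $M_{\mu\cdot\xi}$. Extend the given type to $p\in S(M_{k_\xi})$. By Corollary 3.2, $p=q|M_{k_\xi}$ for an invariant type $q$ over some $N^n_{k_\xi}$. Let $l\in\Lambda_{\xi,n}$ be its index. The element $a_l$ realizes $q|N^m_l$ for every $m\ge n$. By Corollary 3.2 again, it realizes $q|M_l$, and hence $p$. This proves the claim.

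By Lemma 6.1, the chain $(M_{\mu\cdot\mu\cdot\eta})_{\eta<\theta}$ is universal. Thus $M_\delta$ is both a $\theta$-limit over $M_0$ and an $\omega$-limit over $R^0_\delta$.

Both $M_0$ and $R^0_\delta$ contain $N^0_0$. Choose an embedding $f:M\to N^0_0$. Since $M$ is a base, Lemma 2.2(a) lets us replace the first term of both chains by $f[M]$. By Lemma 2.2(b), $f$ extends to an isomorphism from the given $\omega$-limit onto $M_\delta$. Pulling back the chain of length $\theta$ finishes the proof. ∎

## 7. Proofs of the theorems

We no longer assume (U).

**Proof of Theorem A.** Consider two limit models. If both witnessing chains have length $\omega$, apply Lemma 2.2(b) and (c).

Otherwise one chain has length greater than $\omega$. Its $\omega$-th term is an $\omega$-limit with a universal extension, so (U) holds. Now let $N$ be any $\theta$-limit over $M$, and let $N'$ be an $\omega$-limit over $M$. By Proposition 6.2, $N'$ is also a $\theta$-limit over $M$. Hence $N\cong_MN'$ by Lemma 2.2(b). This reduces both assertions to the first case. ∎

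**Proof of Theorem B.** The consequences of (U) follow from Lemma 2.2(c), Theorem A and Proposition 6.2. It remains to derive (U), which we do by a variant of the arguments in [SV].

Assume $\diamondsuit(S^{\mu^+}_\omega)$. Since $E(\mu^+)$ has size $\mu^+$, there are maps $f_\alpha:\alpha\to E(\mu^+)$, for $\mathrm{cf}\,\alpha=\omega$, which guess each map $\mu^+\to E(\mu^+)$ stationarily often.

Starting from any small model, build a strictly increasing continuous chain $(P_\alpha)_{\alpha<\mu^+}$ of small models whose universes are ordinals. Suppose that at stage $\alpha$ the model $P_\alpha$ has universe $\alpha$, and $f_\alpha$ is an embedding that does not extend to some small $Q\ge P_\alpha$. In that case, make $P_{\alpha+1}$ contain a copy of $Q$ over $P_\alpha$.

By Lemma 2.1(a), the union has an embedding $f$ into $E(\mu^+)$. Choose $\alpha$ of cofinality $\omega$ such that $P_\alpha$ has universe $\alpha$ and $f_\alpha=f\restriction\alpha$. By construction, $f_\alpha$ extends to every small extension of $P_\alpha$.

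Choose $\beta<\mu^+$ with $f_\alpha[P_\alpha]\subseteq E(\beta)$, and let $J=\beta+\mu^{<\omega}$. Every ordinal in $[\beta,\mu^+)$ embeds into $J$ over $\beta$. Hence the small model $E(J)$ is universal over $f_\alpha[P_\alpha]$, and $P_\alpha$ is a base.

Thus every small model extends to a base. We can therefore repeat the construction while also arranging $P_\alpha\le P'_\alpha<_uP_{\alpha+1}$ at each step. The base obtained this time is an $\omega$-limit, which proves (U).

Finally, Shelah [S] proved that, for uncountable $\mu$, the equality $2^\mu=\mu^+$ implies diamond on every stationary subset of $\{\alpha<\mu^+:\mathrm{cf}\,\alpha\ne\mathrm{cf}\,\mu\}$. This gives the last assertion. ∎

By Shelah's theorem, the set-theoretic hypotheses of [SV] always imply $\diamondsuit(S^{\mu^+}_\omega)$. So for essentially finitary classes, Theorems A and B give both the existence and the uniqueness asserted there.
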